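\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\newtheorem*{organization}{Organization of the paper}

\begin{document}

\title[Two cuspidal cubics and 0-surgery]{Two cuspidal cubics and 3-manifolds that are not 0-surgery on a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden, Kim, Mark and Park used knot Floer homology to find infinitely many irreducible homology $S^1\times S^2$'s with weight one fundamental group that are not homology cobordant to surgery on a knot, to a Seifert fibered space, or to each other. We give a short proof of their theorem that uses no Floer homology. The first of their manifolds bounds a neighborhood of two cuspidal cubics in the projective plane blown up eight times. The complement carries the $E_8$ lattice, and Donaldson's diagonalization theorem supplies the obstruction. Crossing changes reduce the other manifolds to the first, and the Seifert form tells them apart.
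\end{abstract}

\maketitle

\section{Introduction}

Surgery on links in $S^3$ produces all closed, oriented 3-manifolds \cite{Lic62,Wal60}, but it is hard to decide when a knot will do. One necessary condition is that the fundamental group have \emph{weight one}, meaning that it is the normal closure of a single element. If the manifold has $b_1=1$, Gabai's work \cite{Gab87} gives another: it must be irreducible or $S^1\times S^2$.

Among rational homology spheres, irreducibility and weight one are not enough. Boyer and Lines \cite{BL90} showed this for homology lens spaces, and Hom, Karakurt and Lidman \cite{HKL16} for homology spheres, following Auckly's irreducible examples \cite{Auc97}. For positive first Betti number, Aschenbrenner, Friedl and Wilton posed the corresponding problem.

\begin{question}[{\cite[Question 7.1.5]{AFW15}}]
Must a closed, orientable, irreducible 3-manifold with $b_1=1$ and weight one fundamental group be surgery on a knot in $S^3$?
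\end{question}

Hedden, Kim, Mark and Park \cite{HKMP19} showed that the answer is no. For $k\geq1$, let $L_k$ be the Hopf link with the right-handed trefoil $T_{2,3}$ tied into one component and the positive torus knot $T_{2,4k-1}$ tied into the other. Let $M_k$ be the result of $+1$-surgery on both components of $L_k$. Our aim is a simpler proof of their main theorem.

\begin{theoremalpha}[{\cite[Theorem A]{HKMP19}}]\label{thm:A}
The following hold for every $k\geq1$.
\begin{enumerate}
\item $M_k$ is irreducible, $H_1(M_k)\cong\Z$, and $\pi_1(M_k)$ has weight one.
\item No Dehn surgery on a knot in $S^3$ yields $M_k$.
\item No Dehn surgery on a knot in $S^3$ is homology cobordant to $M_k$.
\item No Seifert fibered $3$-manifold is homology cobordant to $M_k$.
\item If $l\neq k$, then $M_l$ is not homology cobordant to $M_k$.
\end{enumerate}
\end{theoremalpha}

The original proof of (2)--(5) computes the Ozsv\'ath--Szab\'o correction terms $d_{\pm1/2}(M_k)$. For this it determines the knot Floer complex of a knot in the Poincar\'e sphere, and then applies a K\"unneth formula, stable equivalence of complexes and a surgery formula. Part (4) also needs a correction term inequality for semi-definite 4-manifolds, combined with a theorem of Elkies.

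Here (5) is proved with the classical Seifert form, and (2)--(4) come from a single statement. Call a 4-manifold $X$ \emph{negative semi-definite} if $x\cdot x\leq0$ for all $x\in H_2(X)$. Nothing is assumed about $\pi_1(X)$ or $H_1(X)$.

\begin{theoremalpha}\label{thm:B}
For every $k\geq1$, the oriented manifold $M_k$ bounds no smooth, compact, negative semi-definite $4$-manifold.
\end{theoremalpha}

The idea is as follows. Two general cuspidal cubics in $\CP^2$ meet in nine points. After eight of these are blown up, the curves become spheres of square $+1$ that cross once, each with a singular point that is a cone on the trefoil. A neighborhood of this configuration is the trace of the surgery defining $M_1$. Replacing it by a negative semi-definite filling of $M_1$ would give a closed definite 4-manifold containing the $E_8$ lattice, which Donaldson's theorem forbids.

Donaldson's theorem is the only deep result we use. It is itself a consequence of the correction term inequalities and Elkies' theorem \cite[Section 9]{OS03}, the tools behind part (4) in \cite{HKMP19}.

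\subsubsection*{Earlier work}
The examples, their description as splices, and the observation that both 0-surgeries and Seifert manifolds have semi-definite fillings are from \cite{HKMP19}. We reprove what we need of this. That paper also notes that Rohlin invariants obstruct $M_k$ from being a knot surgery when $k$ is odd, though not when $k$ is even.

Our obstruction is modeled on the familiar $E_8$ argument for the Poincar\'e sphere. Neighborhoods of cuspidal curves were studied through correction terms in \cite{BHL17}. Closest to our construction is the work of Golla and Scaduto \cite{GSc18}, who use cuspidal curves, the cubic among them, to build definite fillings of surgeries on torus knots. The use of signed crossing changes with Donaldson's theorem goes back to Cochran--Lickorish \cite{CL86} and Cochran--Gompf \cite{CG88}. Our proof of (5) is a special case of Levine's argument for knot concordance \cite{Lev69}, which Kawauchi extended to homology $S^1\times S^2$'s \cite{Kaw76}. Greene \cite{Gre15} has replaced correction terms by Donaldson's theorem in other problems, and Golla and Larson \cite{GL20} draw conclusions like (3) and (4) for rational homology spheres with no definite filling. The new ingredient here is the embedding of $M_1$ by means of two homologous cubics.

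There is a second, Seifert fibered family in \cite{HKMP19}, treated there with the Rohlin invariant and studied further by Johnson \cite{Joh21}. It is the subject of a separate theorem, which we do not revisit.

\begin{conventions}
Manifolds are smooth, compact and oriented unless stated otherwise, and homology has integer coefficients unless others are shown. A cobordism is a \emph{homology cobordism} if the inclusion of each end is an isomorphism on homology. The intersection form of a homology cobordism is zero, since all of $H_2$ comes from the boundary. For the standard facts of Kirby calculus see \cite[Chapters 4--6]{GS99}.
\end{conventions}

\begin{organization}
Section~\ref{sec:top} proves parts (1) and (5) of Theorem~\ref{thm:A}. Section~\ref{sec:obs} sets up the obstruction, and Section~\ref{sec:cubics} proves Theorem~\ref{thm:B}. Section~\ref{sec:seifert} treats Seifert manifolds and completes the proof of Theorem~\ref{thm:A}.
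\end{organization}

\section{Classical topology of $M_k$}\label{sec:top}

Write $K_1=T_{2,3}$ and $K_2=T_{2,4k-1}$, and let $E_i\subset S^3$ be the exterior of $K_i$. We begin with the splice description of \cite[Section 2]{HKMP19}, keeping track of the longitudes.

\begin{lemma}\label{lem:splice}
We have $H_1(M_k)\cong\Z$. As an oriented manifold, $M_k=E_1\cup_TE_2$, where the gluing along the torus $T$ matches the two longitudes.
\end{lemma}

\begin{proof}
Orient $L_k$ to have linking number $+1$. The linking matrix $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ has cokernel $\Z$, which gives the first claim.

Let $T$ be the Heegaard torus separating the components of the Hopf link, with the knots $K_i$ tied away from it. The side of $T$ containing $K_i$ is the exterior of a meridian of $K_i$. After integral surgery on $K_i$, this meridian is isotopic to the core of the surgery solid torus, so its exterior becomes $E_i$.

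By Mayer--Vietoris, $H_1(M_k)$ is the cokernel of $H_1(T)\to H_1(E_1)\oplus H_1(E_2)$. This is a map $\Z^2\to\Z^2$ with infinite cokernel, so it has nonzero kernel. Some slope on $T$ is therefore null-homologous on both sides, and it is the longitude of both knots.
\end{proof}

The exteriors $E_1$ and $E_2$ fiber over the circle, with fibers the standard Seifert surfaces $\Sigma_1$ and $\Sigma_2$, of genus $1$ and $2k-1$. Since the longitudes match, the fibrations can be made to agree on $T$. Thus $M_k$ fibers over the circle, with fiber the closed surface $F_k=\Sigma_1\cup\Sigma_2$ of genus $2k$.

\begin{proposition}\label{prop:irreducible}
$M_k$ is irreducible and $\pi_1(M_k)$ has weight one.
\end{proposition}

\begin{proof}
The fibration shows that $M_k$ is covered by $\R^3$, so it is irreducible. A knot group is normally generated by a meridian. Killing the meridian of $K_1$ in $\pi_1(M_k)$ therefore kills $\pi_1(E_1)$, hence the meridian of $K_2$, which lies on $T$, and hence $\pi_1(E_2)$. These two groups generate $\pi_1(M_k)$.
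\end{proof}

Recall that in the usual basis the Seifert form of $T_{2,n}$ satisfies
\begin{equation}\label{eq:seifert}
\lk(y,y^+)=-\sum_{j=1}^{n-1}y_j^2+\sum_{j=1}^{n-2}y_jy_{j+1}<0\qquad\text{for }y\neq0 .
\end{equation}
This number does not depend on the side to which $y$ is pushed.

\begin{proposition}\label{prop:distinct}
If $k<l$, then $M_k$ is not homology cobordant to $M_l$ or to $-M_l$.
\end{proposition}

\begin{proof}
Let $V$ be such a cobordism. The fibrations of its ends represent generators of their first cohomology groups. After reversing one base circle if necessary, they extend to a smooth map $V\to S^1$. The preimage of a regular value is a two-sided, oriented 3-manifold $R\subset V$ with boundary $F_k\sqcup F_l$.

By duality, the kernel of $H_1(\partial R;\Q)\to H_1(R;\Q)$ has half the dimension of $H_1(\partial R;\Q)$, namely $2k+2l$. This exceeds $4k$, so the kernel does not project injectively to $H_1(F_k;\Q)$. Clearing denominators, we find a 1-cycle $x$ on $F_l$, nonzero in $H_1(F_l)$, that bounds a 2-chain $A$ in $R$. Pushing off $R$ gives a chain $A^+$, disjoint from $A$, with boundary $x^+\subset M_l$.

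Now decompose $M_l=E_1\cup E_2$ and $F_l=\Sigma_1\cup\Sigma_2$ as above. We may assume $x=x_1+x_2$, with $x_i$ in the interior of $\Sigma_i$. Both $x_i$ and $x_i^+$ have linking number zero with $K_i$, so they bound 2-chains $D_i$ and $D_i^+$ in the interior of $E_i$. Consider the 2-cycles $A-D_1-D_2$ and $A^+-D_1^+-D_2^+$ in $V$. Pushing the first into the interior of $V$ shows that their intersection number is, up to sign,
\[
(D_1+D_2)\cdot x^+=\lk(x_1,x_1^+)+\lk(x_2,x_2^+),
\]
where the $i$th linking number is computed in $S^3\supset E_i$. This is nonzero by \eqref{eq:seifert}. But the intersection form of $V$ is zero, a contradiction.
\end{proof}

\section{Donaldson's theorem and a 0-surgery obstruction}\label{sec:obs}

We use Donaldson's theorem in the version with no hypothesis on the fundamental group.

\begin{theorem}[{\cite[Theorem 1]{Don87}}]\label{thm:donaldson}
If a closed, oriented, smooth $4$-manifold $Z$ has negative definite intersection form, then $H_2(Z)/\mathrm{Tors}$ has a basis $u_1,\dots,u_n$ with $u_i\cdot u_j=-\delta_{ij}$.
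\end{theorem}

\begin{corollary}\label{cor:even}
If $Z$ is closed and negative semi-definite, then $H_2(Z)/\mathrm{Tors}$ contains no nonzero even unimodular sublattice.
\end{corollary}

\begin{proof}
The form is nondegenerate, hence definite, so Theorem~\ref{thm:donaldson} applies. An even unimodular sublattice $\Lambda$ is an orthogonal summand, so we can write $u_i=a+b$ with $a\in\Lambda$ and $b\perp\Lambda$. Then $a\cdot a$ is even and $-1\leq a\cdot a\leq0$, so $a=0$. Thus $\Lambda$ is orthogonal to every $u_i$, and $\Lambda=0$.
\end{proof}

Semi-definiteness can be lost when 4-manifolds are glued along a boundary with $b_1>0$. The next lemma gives the condition we will check.

\begin{lemma}\label{lem:glue}
Let $X$ and $W$ be negative semi-definite $4$-manifolds, with $\partial X=Y$ and with $-Y$ a component of $\partial W$. If $H_1(Y)\to H_1(W)$ is injective, then $X\cup_YW$ is negative semi-definite.
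\end{lemma}

\begin{proof}
By Mayer--Vietoris, the hypothesis implies that $H_2(X)\oplus H_2(W)\to H_2(X\cup_YW)$ is onto. The images of the two summands are orthogonal, and the form is negative semi-definite on each.
\end{proof}

The lemma applies when $W$ is a homology cobordism. Hence \emph{bounding a negative semi-definite $4$-manifold is a homology cobordism invariant property}.

If surgery on a knot in $S^3$ has $b_1=1$, then the coefficient is $0$, and the trace of the surgery has zero intersection form. So a 3-manifold with $b_1=1$ and no negative semi-definite filling is not homology cobordant to surgery on a knot, with either orientation.

\section{Semi-definite fillings of $M_k$}\label{sec:cubics}

The main step is to construct a cap for $M_1$ to which Lemma~\ref{lem:glue} applies.

\begin{proposition}\label{prop:cap}
There is a negative semi-definite $4$-manifold $W$ with $\partial W=-M_1$ such that $H_1(M_1)\to H_1(W)$ is injective and $H_2(W)$ contains an even unimodular lattice of rank $8$.
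\end{proposition}

\begin{proof}
Consider the two curves in $\CP^2$ given by
\[
x^3=y^2z\qquad\text{and}\qquad x^3=(y+z)^2(y-z).
\]
The first is a topological sphere, parametrized by $t\mapsto[t^2:t^3:1]$ for $t\in\mathbb{C}\cup\{\infty\}$. It is smooth except at one cusp, where it is a cone on the right-handed trefoil. The second differs from it by a linear change of coordinates. Substituting the parametrization into the second equation gives
\[
t^9-t^3-1=0.
\]
This has nine distinct roots, because $u^3-u-1$ has three distinct nonzero roots. By B\'ezout's theorem all nine intersections have multiplicity one, so they are transverse intersections at smooth points of both curves.

Blow up eight of the nine points. We obtain $Z=\CP^2\#8\overline{\CP}{}^2$, with the standard basis $h,e_1,\dots,e_8$ of $H_2(Z)$. The proper transforms $C_1$ and $C_2$ are spheres with one cusp each, and they meet transversely at a single point $q$. Both represent the class
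\[
c=3h-e_1-\dots-e_8,\qquad c\cdot c=1 .
\]

We next identify a neighborhood of $C_1\cup C_2$. Take small balls around the two cusps and around $q$. Their boundaries meet the curves in two right-handed trefoils and a Hopf link. For $i=1,2$, join the ball at $q$ to the ball at the cusp of $C_i$ by a thin tube around an arc in $C_i$. The result is a 4-ball whose boundary meets $C_1\cup C_2$ in the connected sum of these three links, which is $L_1$. Outside this ball the curves are two disjoint smooth disks. Thickening the disks attaches 2-handles along $L_1$, each with framing $c\cdot c=1$. We get a neighborhood $P$ of $C_1\cup C_2$ with $\partial P=M_1$ and $H_1(P)=0$. Set $W=Z\setminus\operatorname{int}P$, so that $\partial W=-M_1$.

Let $\Lambda=c^\perp\subset H_2(Z)$. Since $c\cdot c=1$ and $b^+(Z)=1$, we have $H_2(Z)=\Z c\oplus\Lambda$, where $\Lambda$ is unimodular and negative definite of rank $8$. All coefficients of $c$ are odd, so $v\cdot v\equiv v\cdot c\pmod 2$ for every $v\in H_2(Z)$. Hence $\Lambda$ is even. (It is the negative $E_8$ lattice.) In the exact sequence
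\[
H_2(W)\longrightarrow H_2(Z)\longrightarrow H_2(Z,W)\cong H_2(P,\partial P)\cong H^2(P)\cong\Z^2,
\]
the second map is $v\mapsto(v\cdot C_1,v\cdot C_2)=(v\cdot c,v\cdot c)$. So the image of $H_2(W)$ in $H_2(Z)$ is exactly $\Lambda$. Inclusion preserves intersection numbers, so $W$ is negative semi-definite. Since $\Lambda$ is free, the surjection $H_2(W)\to\Lambda$ has a section, which is an isometric copy of $\Lambda$ in $H_2(W)$.

Finally, $c$ comes from $P$ and $\Lambda$ comes from $W$, so $H_2(P)\oplus H_2(W)\to H_2(Z)$ is onto. By Mayer--Vietoris, the map $H_1(M_1)\to H_1(P)\oplus H_1(W)=H_1(W)$ is injective.
\end{proof}

The remaining manifolds are reduced to $M_1$ by crossing changes, as in \cite{CL86,CG88}.

\begin{lemma}\label{lem:crossing}
If $M_k$ bounds a negative semi-definite $4$-manifold, then so does $M_1$.
\end{lemma}

\begin{proof}
Changing $2k-2$ of the positive crossings of $T_{2,4k-1}$ turns $L_k$ into $L_1$. At each of these crossings, choose a small unknot encircling the two strands so that they pass through it in opposite directions. These unknots form an unlink, and each has linking number zero with both components of $L_k$. Give them framing $-1$. Blowing one down adds a right-handed full twist to the two oppositely oriented strands. This changes the positive crossing to a negative one and leaves the framings unchanged.

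Attaching 2-handles to $M_k\times[0,1]$ along these framed unknots therefore gives a cobordism $V$ from $M_k$ to $M_1$. The attaching circles are null-homologous in the exterior of $L_k$, and their linking matrix is $-I$. So $H_1(M_k)\to H_1(V)$ is an isomorphism, and $V$ has intersection form $\langle0\rangle\oplus(2k-2)\langle-1\rangle$. Now apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:crossing} we may take $k=1$. Suppose that $M_1=\partial X$ with $X$ negative semi-definite, and let $W$ be as in Proposition~\ref{prop:cap}. By Lemma~\ref{lem:glue}, the closed manifold $X\cup_{M_1}W$ is negative semi-definite. The even unimodular lattice in $H_2(W)$ maps isometrically, and hence injectively, into $H_2(X\cup_{M_1}W)/\mathrm{Tors}$. This contradicts Corollary~\ref{cor:even}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:B} works equally well for any two knots tied into the Hopf link, provided that each can be turned into $T_{2,3}$ by changing positive crossings.
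\end{remark}

\section{Semi-definite fillings of Seifert manifolds}\label{sec:seifert}

For homology $S^1\times S^2$'s, the following is \cite[Proposition 5.1]{HKMP19}, where it is credited to Golla; compare \cite[Section 5]{NR78}. We include the short proof.

\begin{proposition}\label{prop:seifert}
Every closed, oriented Seifert fibered $3$-manifold $Y$ with $b_1(Y)=1$ bounds a negative semi-definite $4$-manifold.
\end{proposition}

\begin{proof}
The manifold $Y$ is obtained from a circle bundle over a closed, possibly non-orientable surface $S$ by surgery on fibers, with coefficients $-1/r_i$. Changing the Euler number of the bundle shifts the $r_i$ by integers, so we may assume $0<r_i<1$. Then each $-1/r_i$ has a continued fraction expansion with all entries at most $-2$. Consequently $Y$ bounds a plumbing $X$ of a disk bundle over $S$ with linear chains of disk bundles over spheres, where every sphere has square at most $-2$. Such chains are negative definite, so the spheres span a negative definite subspace $A\subset H_2(X;\Q)$.

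If $S$ is non-orientable, then $A=H_2(X;\Q)$ and we are done. If $S$ is orientable of genus $g$, then $A$ has codimension one. The exact sequence of $(X,Y)$ gives $b_1(Y)=2g+\nu$, where $\nu$ is the dimension of the radical of the intersection form, so $\nu=1$. The radical meets $A$ trivially. Hence $H_2(X;\Q)$ is the sum of $A$ and the radical, and $X$ is negative semi-definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) is Lemma~\ref{lem:splice} together with Proposition~\ref{prop:irreducible}, and part (5) is Proposition~\ref{prop:distinct}.

Suppose that $M_k$ is homology cobordant to a manifold $Y$ that is either surgery on a knot in $S^3$ or Seifert fibered. Then $b_1(Y)=1$. With either orientation, $Y$ bounds a negative semi-definite 4-manifold: the trace of the 0-surgery in the first case, and the plumbing of Proposition~\ref{prop:seifert} in the second. By Lemma~\ref{lem:glue} so does $M_k$, contrary to Theorem~\ref{thm:B}. This proves (3) and (4), and (2) is the special case of (3) in which the cobordism is a product.
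\end{proof}

\end{document}
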